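\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal A_T}
\newcommand{\cE}{\mathcal E_T}
\newcommand{\cF}{\mathcal F_T}
\newcommand{\cW}{\mathcal W_T}
\newcommand{\cZ}{\mathcal Z_T}
\newcommand{\cL}{\mathcal L}
\newcommand{\hu}{\widehat u}
\newcommand{\hr}{\widehat\rho}

\begin{document}
\title[Strong solutions for a compressible fluid--beam model]
{A short proof of local existence of strong solutions for a compressible fluid--beam model}
\author{Claude}
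\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a viscous compressible fluid in a periodic channel whose upper wall
is a damped Euler--Bernoulli beam, and give a short proof of Mitra's theorem on
the local existence of strong solutions. In Lagrangian variables, all the
nonlinear terms of the fluid and beam equations come from the Piola stress,
which is a power series in a suitable Banach algebra. One Lipschitz estimate and
the contraction principle then produce the solution. Apart from Sobolev and
trace inequalities, the only estimate we quote is elliptic regularity for the
Lam\'e operator. The proof also shows that the velocity keeps its initial $H^3$
regularity.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
The purpose of this article is to give a simpler proof of the main result of
Mitra \cite[Theorem 1.7]{Mitra}, which concerns the following model. Let
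$\mathbb T_L=\mathbb R/L\mathbb Z$ and
\[
\Omega=\mathbb T_L\times(0,1),\qquad \Gamma=\partial\Omega,\qquad
\Gamma_s=\mathbb T_L\times\{1\},
\]
and put $Q_T=\Omega\times(0,T)$, $\Sigma_T=\Gamma\times(0,T)$,
$\Sigma_T^s=\Gamma_s\times(0,T)$. Functions on $\Gamma_s$ are regarded as
functions of $x\in\mathbb T_L$. If the beam has displacement $\eta(x,t)>-1$,
the fluid fills
\[
\Omega_t=\{(x,y)\in\mathbb T_L\times\mathbb R:\ 0<y<1+\eta(x,t)\}.
\]
We write $(\nabla u)_{ij}=\partial_ju_i$ and take the divergence of a matrix row
by row. The stress and the pressure are given by
\[
\tau(G,\rho)=S(G)-P(\rho)I,\qquad S(G)=\mu(G+G^{\top})+\mu'(\tr G)I,\qquad
P(\rho)=a\rho^\gamma-p_{ext},
\]
and the Lam\'e and beam operators by
\[
\cL u=\dv S(\nabla u)=\mu\Delta u+(\mu+\mu')\nabla\dv u,\qquad
B\eta=\eta_{tt}-\beta\eta_{xx}-\delta\eta_{txx}+\alpha\eta_{xxxx}.
\]
Here $\mu,a,p_{ext},\alpha,\delta>0$, $\mu',\beta\ge0$ and $\gamma>1$. The
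density $\rho$, the velocity $u$ and the displacement $\eta$ solve
\begin{equation}\label{phys}
\left\{\begin{array}{ll}
\rho_t+\dv(\rho u)=0&\text{in }\Omega_t,\\[1mm]
\rho\big(u_t+(u\cdot\nabla)u\big)=\dv\tau(\nabla u,\rho)&\text{in }\Omega_t,\\[1mm]
u|_{y=0}=0,\qquad u|_{y=1+\eta}=\eta_te_2,&\\[1mm]
B\eta=-e_2\cdot\tau(\nabla u,\rho)|_{y=1+\eta}\,(e_2-\eta_xe_1)
&\text{on }\Sigma^s_T,\\[1mm]
(\rho,u,\eta,\eta_t)|_{t=0}=(\rho_0,u_0,0,\eta_1).&
\end{array}\right.
\end{equation}

\subsection{The problem in a fixed domain}
In \cite{Mitra} regularity is measured through the map
\[
\Lambda(x,z,t)=\big(x,(1+\eta(x,t))z\big),
\]
which sends $\Omega$ onto $\Omega_t$. Set $\hr=\rho(\Lambda,t)$ and
$\hu=u(\Lambda,t)$. The gradient and the material derivative become
\[
\nabla^\eta h=\nabla h\,(\nabla\Lambda)^{-1},\qquad
D_th=h_t+\nabla^\eta h\,(\hu-z\eta_te_2),
\]
and we write $\dv^\eta$ for the corresponding divergence. With
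$\widehat\tau=\tau(\nabla^\eta\hu,\hr)$, system \eqref{phys} reads
\begin{equation}\label{fixed}
\left\{\begin{array}{ll}
D_t\hr+\hr\,\dv^\eta\hu=0,\qquad \hr\,D_t\hu=\dv^\eta\widehat\tau
&\text{in }Q_T,\\[1mm]
\hu=z\eta_te_2&\text{on }\Sigma_T,\\[1mm]
B\eta=-e_2\cdot\widehat\tau\,(e_2-\eta_xe_1)&\text{on }\Sigma_T^s,\\[1mm]
(\hr,\hu,\eta,\eta_t)|_{t=0}=(\rho_0,u_0,0,\eta_1).&
\end{array}\right.
\end{equation}
In \cite{Mitra} this system is written out term by term. We shall not need to
expand it.

\subsection{Functional setting and main result}
We abbreviate $C^0([0,T];H^k)$, $L^2(0,T;H^k)$, \dots\ to $CH^k$, $L^2H^k$,
\dots, and use the same symbols for scalar, vector and matrix valued functions.
The spatial domain is $\Omega$ for the fluid and $\Gamma_s$ for the beam. The
solution spaces of \cite{Mitra} are
\begin{align*}
Y_1^T&=\{\rho\in CH^2:\ \rho_t\in CH^1\},\\
Y_2^T&=\{u\in L^2H^3\cap CH^{5/2}:\ u_t\in L^2H^2\cap CH^1,\ u_{tt}\in L^2L^2\},\\
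Y_3^T&=\{\eta\in CH^{9/2}:\ \eta(0)=0,\ \eta_t\in L^2H^4\cap CH^3,\
\eta_{tt}\in L^2H^2\cap CH^1,\ \eta_{ttt}\in L^2L^2\}.
\end{align*}

\begin{mydef}
A \emph{strong solution} of \eqref{phys} on $(0,T)$ is a triplet $(\rho,u,\eta)$
such that $\inf(1+\eta)>0$ and $(\hr,\hu,\eta)$ is a solution of \eqref{fixed}
in $Y_1^T\times Y_2^T\times Y_3^T$.
\end{mydef}

\begin{thm}\label{main}
Let $\rho_0\in H^2(\Omega)$ with $\min_{\overline\Omega}\rho_0>0$,
$u_0\in H^3(\Omega)$ and $\eta_1\in H^3(\Gamma_s)$. Set
\[
\tau_0=\tau(\nabla u_0,\rho_0),\qquad
\eta_2=\delta\eta_{1,xx}-(\tau_0)_{22}|_{\Gamma_s},
\]
and assume the compatibility conditions
\begin{equation}\label{compat}
u_0=z\eta_1e_2\quad\text{and}\quad \dv\tau_0=\rho_0z\eta_2e_2\qquad\text{on }\Gamma.
\end{equation}
Then \eqref{phys} has a strong solution on $(0,T)$ for some $T>0$. This solution
also satisfies $\hu\in CH^3$, $\eta\in CH^5$ and $1+\eta\ge\frac12$.
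\end{thm}

The proof uses four spaces, normed as follows:
\[
\begin{array}{ll}
\cW=CH^1\cap L^2H^2\cap H^1L^2,&
\|h\|_{\cW}=\|h\|_{CH^1}+\|h\|_{L^2H^2}+\|h_t\|_{L^2L^2},\\[1mm]
\cE=\{h\in CH^3:\ h_t\in\cW\},&\|h\|_{\cE}=\|h\|_{CH^3}+\|h_t\|_{\cW},\\[1mm]
\cA=CH^2\cap H^1H^1,&\|h\|_{\cA}=\|h\|_{CH^2}+\|h_t\|_{L^2H^1},\\[1mm]
\cF=CH^1\cap H^1L^2,&\|h\|_{\cF}=\|h\|_{CH^1}+\|h_t\|_{L^2L^2}.
\end{array}
\]
Throughout, $T\le1$ and \emph{constants do not depend on $T$}. They may depend
on $L$, on $\rho_0$ and on the coefficients of \eqref{phys}. It is immediate that
$\cE\subset Y_2^T$, that $\cE\subset\cA\subset\cW\subset\cF$, and that
$\nabla:\cE\to\cA$ and $\dv:\cA\to\cF$ are bounded. The Sobolev inequality
\begin{equation}\label{prod}
\|fg\|_{H^k(\Omega)}\le C\|f\|_{H^2(\Omega)}\|g\|_{H^k(\Omega)},\qquad k=0,1,2,
\end{equation}
together with $(fg)_t=f_tg+fg_t$, shows that $\cA$ is a Banach algebra:
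\begin{equation}\label{alg}
\|fg\|_{\cA}\le c_0\|f\|_{\cA}\|g\|_{\cA}.
\end{equation}
Finally, $\rho_0^{-1}$ and $\rho_0^\gamma$ belong to $H^2(\Omega)$, because
$\rho_0$ is bounded above and away from zero and $\nabla\rho_0\in L^4(\Omega)$.

\subsection{Strategy}
(i) \emph{One unknown and one nonlinearity.} In Lagrangian variables the density
is an explicit function of the velocity $v$. The momentum and beam equations
become $\rho_0v_t=\dv\Pi$ and $B\eta=-\Pi_{22}$, with the same matrix
$\Pi=\Pi[v]$, the Piola stress.

(ii) \emph{Linear equations.} The two linear problems that arise are
diagonalized by eigenfunction expansions, and their estimates are identities for
scalar ordinary differential equations. They give $v\in CH^3$.

(iii) \emph{Fixed point.} Because $v\in CH^3$, both $\nabla v$ and its time
primitive lie in the algebra $\cA$, and the primitive has norm $O(T^{1/2})$. The
Piola stress is affine in the former and analytic in the latter. Hence a single
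power series estimate handles every nonlinear term, and we iterate on $v$ alone.

(iv) \emph{Change of variables.} Two first order chain rules carry the equations
and the regularity over to \eqref{fixed}.

\subsection{Comments on the initial and compatibility conditions}\label{comments}
(i) The conditions \eqref{compat} are necessary. Indeed, for a strong solution
$\hu-z\eta_te_2$ belongs to $C^1([0,T];H^1_0)$, which gives the first condition
and also $\hu_t(0)=z\eta_{tt}(0)e_2$ on $\Gamma$. The beam and momentum equations
hold in $CL^2$. At $t=0$ they give $\eta_{tt}(0)=\eta_2$ and
\[
\hu_t(0)+\nabla u_0\,(u_0-z\eta_1e_2)=\rho_0^{-1}\dv\tau_0 .
\]
All terms here are in $H^1(\Omega)$, and their traces give the second condition.
Thus Theorem \ref{main} covers every datum of the stated regularity, with
positive density, for which a strong solution exists.

(ii) The first condition implies $\partial_xu_{0,1}=0$ and
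$(u_0\cdot\nabla)u_0=z\eta_1\partial_zu_0$ on $\Gamma$. The second one can
therefore be written
\begin{multline*}
-\nabla P(\rho_0)-\big(\delta\eta_{1,xx}-(2\mu+\mu')\partial_zu_{0,2}
+P(\rho_0)\big)z\rho_0e_2\\
+z\rho_0\eta_1\partial_zu_0-\rho_0(u_0\cdot\nabla)u_0+\cL u_0=0\quad\text{on }\Gamma.
\end{multline*}
This is condition $(b)_2$ of \cite[Theorem 1.7]{Mitra}, except that the arXiv
version, to which we refer throughout, prints $\mu+2\mu'$ for $2\mu+\mu'$. By
(i), $2\mu+\mu'$ is the correct coefficient for \eqref{phys}. The discrepancy
goes back to the expansion of \eqref{fixed} in \cite{Mitra}, where the
coefficients of the load $F_3$ (and also one sign in $F_2$) are misprinted. Our
proof does not depend on the coefficients of the load. Remark \ref{loads} shows
that it also applies to a load for which the condition is exactly the printed
one.

(iii) The solution in \cite{Mitra} is shown to be continuous with values in
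$H^{5/2}$ only, although $u_0\in H^3$. Theorem \ref{main} shows that no
regularity is lost.

\subsection{Bibliographical comments}
Lagrangian coordinates have been used for the compressible Navier--Stokes
equations since Nash \cite{Nash} and Tani \cite{Tani}. Danchin \cite{Danchin}
used them to obtain solutions in critical Besov spaces by a contraction in the
velocity alone, estimating functions of the deformation gradient through series
in a Banach algebra. We borrow both ideas. Differentiating the momentum equation
in time and recovering spatial regularity from the elliptic problem is also
classical; see Valli and Zaj\k{a}czkowski \cite{VZ}.

For an incompressible fluid bounded by a damped beam, strong solutions were
constructed locally in time by Beir\~ao da Veiga \cite{Veiga} and globally by
Grandmont and Hillairet \cite{GH}. For compressible fluids, Lagrangian methods
were applied to immersed elastic bodies in \cite{BG,KT}, and weak solutions with
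a shell on the boundary were obtained in \cite{BS}.

Mitra \cite{Mitra} works directly on \eqref{fixed}. His proof combines transport
estimates, parabolic estimates with a time dependent density, and the analyticity
of the beam semigroup \cite{CT}. It bounds the nonlinear terms one by one and
applies Schauder's theorem on a set defined by four radii. From it we keep the
lifting $z\eta_te_2$ and the multiplier $\eta_{txx}$ for the beam.

The works closest in method to ours are those of Maity and Takahashi \cite{MT}
and of Maity, Roy and Takahashi \cite{MRT}. The use of Lagrangian variables and
Banach's theorem for a compressible fluid with an elastic wall is due to them,
and a decoupling of the linear problem like ours appears in \cite{MT}. That
article treats a heat conducting fluid and a damped plate by maximal
$L^p$--$L^q$ regularity. Its solutions keep their initial regularity, but they
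lie in a class with fewer derivatives than $Y_1^T\times Y_2^T\times Y_3^T$. The
article \cite{MRT} treats a wall governed by a wave equation and assumes
$\rho_0\in H^3$. The same assumption on $\rho_0$ is made in the recent Eulerian
results for viscoelastic shells \cite{Ng,BN}. Unlike the present article, these
works allow a nonzero initial displacement and prove uniqueness.

What we add is the choice of the spaces $\cE$ and $\cA$, in which the interior
and boundary nonlinearities are estimated together by Lemma \ref{series}. With
this choice, the density is no longer an unknown of the iteration, and the proof
needs no semigroup theory, no fractional regularity in time and no compactness
argument.

\subsection{Outline}
Section \ref{linear} treats the linear equations. Section \ref{nonlinear}
contains the contraction argument and the return to \eqref{fixed}.

\section{Analysis of the linear equations}\label{linear}

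\subsection{A parabolic equation}
We use the classical regularity theorem for the Lam\'e operator \cite{ADN}: if
$k\in\{0,1\}$, $w\in H^1_0(\Omega)$ and $\cL w\in H^k(\Omega)$, then
$w\in H^{k+2}(\Omega)$ and
\begin{equation}\label{ell}
\|w\|_{H^{k+2}}\le C\|\cL w\|_{H^k}.
\end{equation}

\begin{lem}\label{lame}
Let $f\in\cF$ and $w_0\in H^3\cap H^1_0$, and assume that
$\dot w_0:=\rho_0^{-1}(\cL w_0+f(0))$ belongs to $H^1_0$. Then the problem
\[
\rho_0w_t-\cL w=f\ \text{ in }Q_T,\qquad w=0\ \text{ on }\Sigma_T,\qquad w(0)=w_0
\]
has a unique solution $w\in\cE$, and
$\|w\|_{\cE}\le C(\|w_0\|_{H^3}+\|f\|_{\cF})$.
\end{lem}

\begin{proof}
The form $\int_\Omega\mu|\nabla w|^2+(\mu+\mu')(\dv w)^2$ is coercive on $H^1_0$.
Hence $L^2(\Omega;\rho_0\,dx\,dz)$ has an orthonormal basis of Dirichlet
eigenfunctions $\varphi_j$ of $-\rho_0^{-1}\cL$, with eigenvalues $\lambda_j>0$.
Write $h_j$ for the coefficients of a function $h$ in this basis. The sums
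$\sum h_j^2$, $\sum\lambda_jh_j^2$ and, by \eqref{ell}, $\sum\lambda_j^2h_j^2$
are equivalent to the squared norms of $L^2$, $H^1_0$ and $H^2\cap H^1_0$.

The equations $w_j'+\lambda_jw_j=(\rho_0^{-1}f)_j$ and $w_j(0)=(w_0)_j$ determine
$w_j$. Its derivative $y=w_j'$ solves $y'+\lambda_jy=q$ with
$q=(\rho_0^{-1}f_t)_j$ and $y(0)=(\dot w_0)_j$. Squaring gives
$y'^2+\lambda_j^2y^2+(\lambda_jy^2)'=q^2$, so
\[
\sup_{[0,T]}\lambda_jy^2+\int_0^T(y'^2+\lambda_j^2y^2)
\le2\Big(\lambda_jy(0)^2+\int_0^Tq^2\Big).
\]
Summing over $j$, we see that $\sum w_j'\varphi_j$ converges in $\cW$. Its
primitive $w$ with $w(0)=w_0$ solves the problem, and
$\|w_t\|_{\cW}\le C(\|\dot w_0\|_{H^1}+\|f_t\|_{L^2L^2})$. Finally
$\cL w=\rho_0w_t-f\in CH^1$, so \eqref{ell} gives $w\in CH^3$ and the stated
bound.
\end{proof}

\subsection{A linear beam equation}
Let $\cZ$ be the space of functions $\eta$ on $\Sigma_T^s$ with $\eta(0)=0$ and
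$\eta_t\in\cE\cap L^2H^4$, normed by
$\|\eta_t\|_{\cE}+\|\eta_t\|_{L^2H^4}$. Note that $\cZ\subset CH^4$ and
$\cZ\cap CH^{9/2}=Y_3^T$.

\begin{lem}\label{beam}
Let $\eta_1\in H^3(\Gamma_s)$ and $g\in H^1L^2$ with $g(0)\in H^1(\Gamma_s)$.
There is a unique $\eta\in\cZ$ with $B\eta=g$ and $\eta_t(0)=\eta_1$. It
satisfies $\eta_{tt}(0)=\delta\eta_{1,xx}+g(0)$ and
\[
\|\eta\|_{\cZ}\le C\big(\|\eta_1\|_{H^3}+\|g(0)\|_{H^1}+\|g_t\|_{L^2L^2}\big).
\]
\end{lem}

\begin{proof}
Expand in the real Fourier basis of $\mathbb T_L$. Each coefficient of $\eta$ is
determined by an ordinary differential equation. At frequency $k\ge0$, let $y$
and $q$ be the coefficients of $\eta_t$ and $g_t$. Then
\[
y''+by'+cy=q,\qquad b=\delta k^2,\quad c=\alpha k^4+\beta k^2,
\]
and $y(0)$, $y'(0)$ are the coefficients of $\eta_1$ and
$\delta\eta_{1,xx}+g(0)$. Let $k\ne0$, so that $b$ is comparable to $k^2$ and $c$
to $k^4$, and put $K=k^6y(0)^2+k^2y'(0)^2+\int_0^Tq^2$. Multiplying the equation
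by $2by'$ gives $(by'^2+bcy^2)'+b^2y'^2\le q^2$, whence
\[
\sup_{[0,T]}(k^6y^2+k^2y'^2)+\int_0^Tk^4y'^2\le CK .
\]
Next we square $y''+cy=q-by'$ and integrate by parts. Since
$2k^4|yy'|\le k^6y^2+k^2y'^2$, the previous bound yields
\[
\int_0^T(y''^2+c^2y^2)=\int_0^T(q-by')^2+2c\int_0^Ty'^2-2c\,[yy']_0^T\le CK .
\]
For $k=0$ we have $y''=q$, and both bounds hold with $k$ and $c$ replaced by $1$.
Summing over all modes shows that the series converges in $\cZ$ and proves the
estimate.
\end{proof}

\subsection{The linear system}
The two lemmas are applied one after the other.

\begin{prop}\label{lin}
Let $\eta_1$ and $g$ be as in Lemma \ref{beam}, let $u_0\in H^3(\Omega)$ and
$f\in\cF$, and assume that
\begin{equation}\label{lincompat}
u_0=z\eta_1e_2,\qquad \cL u_0+f(0)=\rho_0z\big(\delta\eta_{1,xx}+g(0)\big)e_2
\qquad\text{on }\Gamma.
\end{equation}
Then there is a unique $(v,\eta)\in\cE\times\cZ$ such that
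\begin{equation}\label{linsys}
\left\{\begin{array}{l}
\rho_0v_t-\cL v=f\ \text{ in }Q_T,\qquad v=z\eta_te_2\ \text{ on }\Sigma_T,
\qquad B\eta=g\ \text{ on }\Sigma_T^s,\\[1mm]
v(0)=u_0,\qquad\eta_t(0)=\eta_1,
\end{array}\right.
\end{equation}
and
\begin{equation}\label{linest}
\|v\|_{\cE}\le C\big(\|u_0\|_{H^3}+\|\eta_1\|_{H^3}+\|g(0)\|_{H^1}
+\|f\|_{\cF}+\|g_t\|_{L^2L^2}\big).
\end{equation}
\end{prop}

\begin{proof}
Take $\eta$ from Lemma \ref{beam} and set $\ell=z\eta_te_2\in\cE$. Apply Lemma
\ref{lame} to $w=v-\ell$, with initial value $u_0-z\eta_1e_2$ and source
$f-\rho_0\ell_t+\cL\ell$. The source has norm at most
$\|f\|_{\cF}+C\|\eta\|_{\cZ}$ in $\cF$. Both $w_0$ and
$\dot w_0=\rho_0^{-1}(\cL u_0+f(0))-z\eta_{tt}(0)e_2$ vanish on $\Gamma$ by
\eqref{lincompat}.
\end{proof}

\section{Local existence for the nonlinear coupled system}\label{nonlinear}

We now fix data as in Theorem \ref{main}.

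\subsection{The Lagrangian system}
For a vector field $v\in\cE$ put
\[
E=\int_0^t\nabla v\,ds,\qquad F=I+E,\qquad J=\det F.
\]
Directly from the definitions of the norms,
\begin{equation}\label{small}
\|E\|_{\cA}\le T\|\nabla v\|_{CH^2}+T^{1/2}\|\nabla v\|_{CH^1}
\le CT^{1/2}\|v\|_{\cE}.
\end{equation}
When $|E|\le\frac12$ on $\overline{Q_T}$, where $|\cdot|$ is the operator norm,
we define
\[
\varrho=\rho_0/J,\qquad \Pi[v]=\tau(\nabla v\,F^{-1},\varrho)\cof F,\qquad
\cof F=JF^{-\top}=\begin{pmatrix}F_{22}&-F_{21}\\-F_{12}&F_{11}\end{pmatrix}.
\]
We shall find $(v,\eta)\in\cE\times\cZ$ such that
\begin{equation}\label{lag}
\left\{\begin{array}{l}
\rho_0v_t=\dv\Pi[v]\ \text{ in }Q_T,\qquad v=z\eta_te_2\ \text{ on }\Sigma_T,
\qquad B\eta=-\Pi_{22}[v]\ \text{ on }\Sigma_T^s,\\[1mm]
v(0)=u_0,\qquad\eta_t(0)=\eta_1.
\end{array}\right.
\end{equation}
This is \eqref{linsys} with $f$ and $g$ given by
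\[
f[v]=\dv\Pi[v]-\cL v,\qquad g[v]=-\Pi_{22}[v]\big|_{\Gamma_s}.
\]

\subsection{The nonlinear estimate}

\begin{lem}\label{series}
Let $\phi$ be real analytic near $0\in\mathbb R^n$, with $\phi(0)=0$. There are
$r,C>0$ such that, if $\xi,\tilde\xi\in(\cA)^n$ have norms at most $r$, then
$\phi(\xi),\phi(\tilde\xi)\in\cA$ and
\[
\|\phi(\xi)-\phi(\tilde\xi)\|_{\cA}\le C\|\xi-\tilde\xi\|_{\cA}.
\]
\end{lem}

\begin{proof}
Write $\phi(\xi)=\sum_{|\kappa|\ge1}a_\kappa\xi^\kappa$. By \eqref{alg},
\[
\|\xi^\kappa-\tilde\xi^\kappa\|_{\cA}
\le|\kappa|(c_0r)^{|\kappa|-1}\|\xi-\tilde\xi\|_{\cA},
\]
and $\sum|a_\kappa||\kappa|(c_0r)^{|\kappa|-1}<\infty$ for small $r$. Taking
$\tilde\xi=0$ shows that the series converges in $\cA$, hence uniformly on
$\overline{Q_T}$, to $\phi(\xi)$. The estimate follows by summation.
\end{proof}

\begin{lem}\label{lip}
There are $\varepsilon,C>0$ with the following property. Let $R\ge1$ and
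$RT^{1/4}\le\varepsilon$, and let $v,\tilde v\in\cE$ have norms at most $R$. Then
$|E|\le\frac12$, the functions $F^{-1}$, $\varrho$ and $\Pi[v]$ belong to $\cA$,
and
\begin{equation}\label{lipest}
\|f[v]-f[\tilde v]\|_{\cF}+\|(g[v]-g[\tilde v])_t\|_{L^2L^2}
\le CRT^{1/4}\|v-\tilde v\|_{\cE}.
\end{equation}
\end{lem}

\begin{proof}
Write $\Pi[v]=S(\nabla v)-P(\rho_0)I+N[v]$, where
\[
N[v]=\big(S(\nabla v\,F^{-1})\cof F-S(\nabla v)\big)
-a\rho_0^\gamma\big(J^{-\gamma}\cof F-I\big)+p_{ext}(\cof F-I).
\]
Each entry of $N[v]$ is a finite sum of products $\phi(E)\,q$, where $\phi$ is
analytic near $0$, $\phi(0)=0$, and $q$ is an entry of $\nabla v$, or
$\rho_0^\gamma$, or $1$. By \eqref{small} we can choose $\varepsilon$ so that
$|E|\le\frac12$ and Lemma \ref{series} applies to these finitely many $\phi$, as
well as to $F^{-1}-I$ and $J^{-1}-1$. This gives the first assertions. Since
$\|q\|_{\cA}\le CR$, $\|q-\tilde q\|_{\cA}\le C\|v-\tilde v\|_{\cE}$ and
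\[
\phi(E)q-\phi(\tilde E)\tilde q
=\big(\phi(E)-\phi(\tilde E)\big)q+\phi(\tilde E)(q-\tilde q),
\]
Lemma \ref{series}, \eqref{alg} and \eqref{small} yield
\begin{equation}\label{N}
\|N[v]-N[\tilde v]\|_{\cA}\le CRT^{1/2}\|v-\tilde v\|_{\cE}.
\end{equation}
Now
\[
f[v]=\dv N[v]-\nabla P(\rho_0),\qquad
g[v]_t=-\big(N[v]_t+S(\nabla v_t)\big)_{22}\big|_{\Gamma_s}.
\]
The terms containing $N$ are controlled by \eqref{N} and the trace theorem. The
remaining term is linear in $v$. From
$\|h\|^2_{L^2(\Gamma_s)}=\int_\Omega\partial_z(zh^2)\le C\|h\|_{L^2}\|h\|_{H^1}$
we get
\[
\int_0^T\|\nabla v_t\|_{L^2(\Gamma_s)}^2\,dt
\le C\|v_t\|_{CH^1}\int_0^T\|v_t\|_{H^2}\,dt\le CT^{1/2}\|v\|_{\cE}^2 .
\]
Applying this to $v-\tilde v$ completes the proof.
\end{proof}

\subsection{The fixed point}
Let $R\ge\max\{1,\|u_0\|_{H^3}\}$ and $RT^{1/4}\le\varepsilon$. The set
\[
\mathcal C_T=\{v\in\cE:\ v(0)=u_0,\ \|v\|_{\cE}\le R\}
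\]
is closed in $\cE$ and contains the constant function $t\mapsto u_0$. For
$v\in\mathcal C_T$ we have $\Pi[v](0)=\tau_0$, so that
\[
\cL u_0+f[v](0)=\dv\tau_0,\qquad
g[v](0)=-(\tau_0)_{22}|_{\Gamma_s}\in H^1(\Gamma_s).
\]
For the sources $f[v]$ and $g[v]$, condition \eqref{lincompat} is therefore
exactly \eqref{compat}. Let $\mathcal Mv$ be the velocity that Proposition
\ref{lin} associates with these sources.

The sources $f[0]=-\nabla P(\rho_0)$ and $g[0]=P(\rho_0)$ do not depend on time.
Hence \eqref{linest}, and \eqref{lipest} with $\tilde v=0$, give the first of the
inequalities
\[
\|\mathcal Mv\|_{\cE}\le C_0+C_1RT^{1/4}\|v\|_{\cE},\qquad
\|\mathcal Mv-\mathcal M\tilde v\|_{\cE}\le C_1RT^{1/4}\|v-\tilde v\|_{\cE},
\]
for $v,\tilde v\in\mathcal C_T$. The second follows in the same way, because
$\mathcal Mv-\mathcal M\tilde v$ solves \eqref{linsys} with zero initial data and
with sources that vanish at $t=0$. The constants $C_0$ and $C_1$ depend on the
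data but not on $R$ or $T$. Choose
\[
R=\max\{1,\|u_0\|_{H^3},2C_0\},\qquad\text{then $T\le1$ with}\quad
RT^{1/4}\le\min\Big\{\varepsilon,\frac1{2C_1}\Big\}.
\]
Then $\mathcal M$ is a contraction of $\mathcal C_T$. Its fixed point $v$, with
the associated $\eta\in\cZ$, solves \eqref{lag}.

Since $\Pi[v]\in CH^2$, we have $g[v]\in CH^1$. Thus
$\alpha\eta_{xxxx}=g[v]-\eta_{tt}+\delta\eta_{txx}+\beta\eta_{xx}\in CH^1$, and
\begin{equation}\label{etareg}
\eta\in\cZ\cap CH^5\subset Y_3^T.
\end{equation}

\subsection{Conclusion}
It remains to pass from \eqref{lag} to \eqref{fixed}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. The change of variables.}
Let $X(p,t)=p+\int_0^tv(p,s)\,ds$. Since $H^3(\Omega)\subset C^1(\overline\Omega)$,
the map $X$ is $C^1$ on $\overline{Q_T}$, and $\nabla X=F$. The boundary
condition in \eqref{lag} says that $X=\Lambda$ on $\Gamma$. In particular
$\eta=\int_0^1E_{22}\,dz$, so $|\eta|\le\frac12$.

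Fix $t$. As $|F-I|\le\frac12$, the lift of $X$ to the convex strip
$\mathbb R\times[0,1]$ satisfies $|X(p)-X(p')|\ge\frac12|p-p'|$. It commutes with
translation by $Le_1$, so $X$ is injective on $\overline\Omega$. The set
$X(\Omega)$ is open, connected and bounded, and its boundary is
$X(\Gamma)=\partial\Omega_t$. It is thus a bounded component of
$(\mathbb T_L\times\mathbb R)\setminus\partial\Omega_t$, that is,
$X(\Omega)=\Omega_t$. We may therefore set
\[
\Theta(\cdot,t)=X(\cdot,t)^{-1}\circ\Lambda(\cdot,t),\qquad
h^\sharp(p,t)=h(\Theta(p,t),t),\qquad \hu=v^\sharp,\qquad\hr=\varrho^\sharp .
\]
The map $(p,t)\mapsto(\Theta(p,t),t)$ is a $C^1$ diffeomorphism of
$\overline{Q_T}$, equal to the identity on $\Sigma_T$ and at $t=0$.
Differentiating $X(\Theta,t)=\Lambda$ gives $F^\sharp\nabla\Theta=\nabla\Lambda$
and $F^\sharp\Theta_t=-V$, where $V=\hu-z\eta_te_2$. Hence, for $h\in L^2H^1$ and
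$h\in H^1(Q_T)$ respectively,
\begin{align}
\nabla h^\sharp&=(\nabla h\,F^{-1})^\sharp\,\nabla\Lambda,\label{cx}\\
\partial_th^\sharp&=(h_t)^\sharp-(\nabla h\,F^{-1})^\sharp\,V.\label{ct}
\end{align}
Equivalently, $\nabla^\eta h^\sharp=(\nabla h\,F^{-1})^\sharp$ and
$D_th^\sharp=(h_t)^\sharp$.

\smallskip
\emph{Step 2. Regularity.}
We claim that $h\mapsto h^\sharp$ preserves $CH^k$ and $L^2H^k$ for $0\le k\le3$.
(Composition results of this kind are classical; compare \cite{BB}.) For $k=0$,
this holds because $\|h^\sharp(t)\|_{L^2}\le C\|h(t)\|_{L^2}$ and the map
preserves the dense subspace $C(\overline{Q_T})$. The step from $k-1$ to $k$
follows from \eqref{cx} and \eqref{prod}, since $F^{-1}$ and $\nabla\Lambda$
belong to $CH^2$.

Consequently $\hu,V\in CH^3$ and $\hr\in CH^2$. Jacobi's formula
$J_t=J\tr(\nabla v\,F^{-1})$ gives
\begin{equation}\label{mass}
\varrho_t=-\varrho\,\tr(\nabla v\,F^{-1})\in CH^2,
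\end{equation}
so $\hr_t\in CH^1$ by \eqref{ct}. Thus $\hr\in Y_1^T$.

Formula \eqref{ct}, with $V\in CH^2$, also shows that $h\mapsto h^\sharp$
preserves $\cA$ and $\cW$. In particular $V$ and $(\nabla v\,F^{-1})^\sharp$
belong to the algebra $\cA\subset\cW$, and $(v_t)^\sharp\in\cW$. Therefore
\[
\hu_t=(v_t)^\sharp-(\nabla v\,F^{-1})^\sharp\,V\in\cW,
\]
which means that $\hu\in\cE\subset Y_2^T$.

\smallskip
\emph{Step 3. The equations.}
By Step 1, \eqref{mass} is the continuity equation in \eqref{fixed}. Let
$\tau_v=\tau(\nabla v\,F^{-1},\varrho)\in CH^2$, so that
$\widehat\tau=\tau_v^\sharp$ and $\Pi[v]=\tau_v\cof F$. The rows of
$\cof F=JF^{-\top}$ are divergence free because $F$ is a gradient. Hence
\[
(\dv\Pi[v])_i=J\sum_{j,k}\partial_j(\tau_v)_{ik}\,(F^{-1})_{jk},
\]
and \eqref{lag} gives
\[
\dv^\eta\widehat\tau=(J^{-1}\dv\Pi[v])^\sharp=(\varrho\,v_t)^\sharp=\hr\,D_t\hu .
\]
On $\Gamma_s$ we have $\Theta=\mathrm{id}$ and
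$(\cof F)e_2=(-F_{21},F_{11})=e_2-\eta_xe_1$. So
$\Pi_{22}[v]=e_2\cdot\widehat\tau\,(e_2-\eta_xe_1)$, which gives the beam
equation. The boundary and initial conditions carry over because $\Theta$ is the
identity on $\Sigma_T$ and at $t=0$. Together with \eqref{etareg}, this proves
the theorem.
\end{proof}

\begin{remark}\label{loads}
The proof applies equally if the right-hand side of the beam equation in
\eqref{fixed} is replaced by any load
\[
P(\hr)+\sum_{i,j}c_{ij}(\eta,\eta_x)\,\partial_j\hu_i
\]
with $c_{ij}$ analytic near the origin, and $\eta_2$ is defined as
$\delta\eta_{1,xx}$ plus the initial value of this load. Indeed, on $\Gamma_s$ we
have $\hr=\varrho$, $\nabla\hu=\nabla v\,F^{-1}\nabla\Lambda$, $\eta_x=E_{21}$
and $\eta=\int_0^tv_2\,ds$. Accordingly one takes for $g[v]$ the trace of
\[
P(\rho_0)+\sum_{i,j}c_{ij}(0,0)\,\partial_jv_i+\widetilde N[v],
\]
where $\widetilde N$ has the same form as $N$, with $\int_0^tv_2\,ds$ as one more
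argument of the functions $\phi$. This argument also satisfies \eqref{small}, so
Lemma \ref{lip} holds with the same proof. The expression $F_3$ of \cite{Mitra}
is such a load. So is the load in \eqref{fixed} increased by
$(\mu-\mu')\partial_z\hu_2$, and for it the compatibility condition is exactly
the printed $(b)_2$ discussed in Section \ref{comments}.
\end{remark}

\end{document}
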